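# Smooth area measures and the normal cycle: a short proof via ridge functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knoerr proved that a continuous, locally determined, translation invariant area measure on convex bodies is $\mathrm{GL}(n,\mathbb R)$-smooth if and only if it is given by integrating a translation invariant differential form over the normal cycle. We give a short elementary proof. It rests on one identity, which describes how a local functional of a convex function changes when a convex function of one variable is added. No valuation theory or representation theory is used.

## 1. The theorem

Let $\mathcal K$ be the space of convex bodies in $\mathbb R^n$ with the Hausdorff metric. Let $B$ be the closed unit ball, $S$ the unit sphere, and $h_K$ the support function of $K$. We identify functions on $S$ with their positively $1$-homogeneous extensions to $\mathbb R^n$.

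Following [4], an *area measure* is a map $\Psi$ from $\mathcal K$ to the finite complex Borel measures on $S$ with three properties. We write $\Psi(K;\phi)=\int\phi\,d\Psi(K)$.

- *Continuity:* $K\mapsto\Psi(K;\phi)$ is continuous for every $\phi\in C(S)$.
- *Locality:* if $h_K=h_{K'}$ on an open set $W\subset S$, then $\Psi(K)=\Psi(K')$ on $W$.
- *Translation invariance:* $\Psi(K+z)=\Psi(K)$ for all $z\in\mathbb R^n$.

The group $\mathrm{GL}(n,\mathbb R)$ acts on area measures by
$$(\pi(g)\Psi)(K;\phi)=\Psi(g^{-1}K;\ \phi\circ g^{-T}).$$
One calls $\Psi$ *$\mathrm{GL}(n,\mathbb R)$-smooth* if $g\mapsto\pi(g)\Psi$ is smooth with respect to the seminorms $\sup_{K\subset B}|\Psi(K;\phi)|$, $\phi\in C(S)$.

The *normal cycle* $\operatorname{nc}(K)\subset\mathbb R^n\times S$ is the oriented Lipschitz manifold of pairs $(z,v)$ such that $v$ is an outer normal of $K$ at $z$. A smooth translation invariant $(n-1)$-form $\omega$ on $\mathbb R^n\times S$ defines an area measure by
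$$\Phi_\omega(K;\phi)=\int_{\operatorname{nc}(K)}\phi(v)\,\omega .$$

**Theorem.** *For an area measure $\Psi$ the following are equivalent.*

(a) *$\Psi$ is $\mathrm{GL}(n,\mathbb R)$-smooth.*

(b) *$\Psi=\Phi_\omega$ for a smooth translation invariant $(n-1)$-form $\omega$ on $\mathbb R^n\times S$.*

(c) *For each convex body $K\subset B$ and each $\phi\in C(S)$, the scalar function $g\mapsto(\pi(g)\Psi)(K;\phi)$ is smooth.*

### Previous work

The equivalence of (a) and (b) is the main result of Knoerr [4, Theorem B]. To my knowledge, his is the only previous proof. It shows that area measures are valuations and applies McMullen's homogeneous decomposition. It then uses Goodey–Weil distributions, their supports, and a comparison of three topologies from [6] to reduce the problem to a regularity theorem for functionals on convex functions [5].

That regularity theorem is proved through a Paley–Wiener–Schwartz theorem for Goodey–Weil distributions. The argument uses highest weight vectors for $\mathrm{GL}(n,\mathbb C)$, Gröbner basis division of entire functions, and the classification of Monge–Ampère operators in [7].

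### What is new

The contribution of this paper is the proof, which uses no result from [4–7]. Its key step is the ridge identity of Lemma 1. This identity shows that the values of a local functional on quadratic functions are given by minors, and also that these values determine the functional. Smoothness is needed only at the end, and only in the weak form (c).

Some ideas are borrowed. The chart $K\mapsto h_K(\cdot,1)$ and the use of shears follow [4]. So does the device of checking an identity by locality in a convenient position and passing to the limit, which is used there for the valuation property. Proposition 3 is a version on a ball of the degree zero case of [5, Theorem A]. There it is deduced from the smooth case, whereas we prove it first and directly. Lemma 2 is classical in substance. It belongs to the theory of null Lagrangians [2] and of Boillat's completely exceptional equations (see [8]). We include a proof.

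### Background used

Besides textbook analysis and Blaschke's selection theorem, we use two standard facts about normal cycles. Call a body *smooth* if it has $C^\infty$ boundary and positive Gauss curvature.

**(N1)** Smooth bodies are dense in $\mathcal K$. If $K$ is smooth, then $h_K$ is smooth away from $0$, and $\operatorname{nc}(K)$ is the graph $\{(\nabla h_K(v),v):v\in S\}$, oriented by $S$. See [9, §§2.5, 3.4].

**(N2)** The $(n-1)$-volume of $\operatorname{nc}(K)$ is bounded on bounded subsets of $\mathcal K$. The function $K\mapsto\int_{\operatorname{nc}(K)}\eta$ is continuous for every smooth, and hence every continuous, $(n-1)$-form $\eta$. See [1, §2] and [3].

For $n=1$ every area measure is constant and the theorem is trivial. From now on $d=n-1\ge1$.

## 2. Local functionals of convex functions

Let $U$ be the open unit ball of $\mathbb R^d$, and let $\mathcal C$ be the cone of convex Lipschitz functions on $U$. Let $\mathcal C^2\subset\mathcal C$ consist of those that extend to $C^2$ functions on $\mathbb R^d$. In $\mathcal C$, the notation $f_j\to f$ means uniform convergence with bounded Lipschitz constants. We write $\langle\mu,\varphi\rangle=\int\varphi\,d\mu$.

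Throughout this section, $F$ is a map from $\mathcal C$ to the finite complex measures on $U$ with two properties.

**(F1)** If $f_1-f_2$ agrees with an affine function on an open set $W\subset U$, then $F(f_1)=F(f_2)$ on $W$.

**(F2)** If $f_j\to f$, then $\langle F(f_j),\varphi\rangle\to\langle F(f),\varphi\rangle$ for all $\varphi\in C_c(U)$.

A *convex ridge function* is a function $\psi\circ\ell$, where $\ell(x)=a\cdot x$ with $|a|=1$, and $\psi\in C^2(\mathbb R)$ is convex on $[-1,1]$.

**Lemma 1 (ridge identity).** *For every $f\in\mathcal C$ and every convex ridge function $\psi\circ\ell$,*
$$F(f+\psi\circ\ell)-F(f)=(\psi''\circ\ell)\,\bigl[F(f+\tfrac12\ell^2)-F(f)\bigr].\tag{1}$$

*Proof.* Fix $f$ and $\ell$. For any convex Lipschitz function $\psi$ on $[-1,1]$, put
$$L\psi=F(f+\psi\circ\ell)-F(f).$$
We claim that $L(\psi_1+\psi_2)=L\psi_1+L\psi_2$.

Suppose first that $\psi_1$ and $\psi_2$ are piecewise linear with no common breakpoint in $(-1,1)$. Each point of $U$ has a neighbourhood on which one of the functions $\psi_i\circ\ell$, say the first, is affine. On this neighbourhood (F1) gives $L\psi_1=0$ and $L(\psi_1+\psi_2)=L\psi_2$. So the claim holds near every point, and hence on $U$.

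In general, replace $\psi_1$ and $\psi_2$ by their linear interpolants on two partitions of $[-1,1]$ with no common interior node. Letting the meshes tend to $0$ and using (F2) proves the claim. It follows that $L(c\psi)=cL\psi$ for rational $c\ge0$, and then for all $c\ge0$ by (F2).

For $t\in[-1,1]$, let $\nu_t$ be the value of $L$ on the function $s\mapsto(s-t)_+$. By (F1), $\nu_t$ is concentrated on the hyperplane $\{\ell=t\}$. By (F2), $\langle\nu_t,\varphi\rangle$ is continuous in $t$ for each $\varphi\in C_c(U)$.

Now let $\psi$ be as in the statement. By Taylor's formula, $\psi(s)$ differs on $[-1,1]$ by an affine function from
$$\int_{-1}^1\psi''(t)\,(s-t)_+\,dt .$$
The Riemann sums of this integral are convex in $s$ and converge uniformly with bounded Lipschitz constants. Applying $L$ to them and passing to the limit gives
$$\langle L\psi,\varphi\rangle=\int_{-1}^1\psi''(t)\,\langle\nu_t,\varphi\rangle\,dt=\int_{-1}^1\langle\nu_t,(\psi''\circ\ell)\,\varphi\rangle\,dt .$$
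The second equality holds because $\ell=t$ on the support of $\nu_t$. The same formula for the function $s^2/2$ shows that the last integral equals $\langle L(s^2/2),(\psi''\circ\ell)\varphi\rangle$. This is (1). ∎

Let $\mathrm{Sym}$ be the space of real symmetric $d\times d$ matrices, and $\mathrm{Sym}_+$ the positive semidefinite cone. For $I,J\subset\{1,\dots,d\}$ with $|I|=|J|$, let $[A]_{IJ}$ be the minor of a matrix $A$ with rows $I$ and columns $J$. The empty minor is $1$. Sums over $I,J$ always run over pairs with $|I|=|J|$.

**Lemma 2.** *Let $P$ map $\mathrm{Sym}_+$ to a real vector space. Suppose that $t\mapsto P(A+taa^T)$ is affine on $[0,\infty)$ for all $A\in\mathrm{Sym}_+$ and $a\in\mathbb R^d$. Then*
$$P(A)=\sum_{I,J}[A]_{IJ}\,\mu_{IJ},$$
*with vectors $\mu_{IJ}$ that lie in the span of $P(O)$ for every nonempty open set $O$ of positive definite matrices.*

*Proof.* Choose a basis $E_1,\dots,E_N$ of $\mathrm{Sym}$ consisting of matrices $aa^T$, and let $\Gamma$ be the closed convex cone it generates. For $A\in\mathrm{Sym}_+$, the map $P(A+\sum t_iE_i)$ is affine in each $t_i\ge0$ separately. So $P$ agrees with a polynomial on $A+\Gamma$. Since $(A+\Gamma)\cap\Gamma$ has interior points, this polynomial does not depend on $A$. Thus $P$ extends to a polynomial on $\mathrm{Sym}$. All its derivatives take values in the span of $P(O)$, because a linear functional that annihilates $P$ on $O$ annihilates it everywhere.

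Let $\partial_{a,b}$ be the derivative in the direction $\frac12(ab^T+ba^T)$. These operators commute, and by hypothesis $\partial_{a,a}^2P=0$. Replace $a$ by $a+sb+tc$ and take the coefficient of $st$. This gives
$$\partial_{b,a}\,\partial_{a,c}P=-\tfrac12\,\partial_{a,a}\,\partial_{b,c}P .$$
Applying this rule $m-1$ times yields
$$\partial_{a_1,a_2}\partial_{a_2,a_3}\cdots\partial_{a_m,a_1}P=(-\tfrac12)^{m-1}\,\partial_{a_1,a_1}\cdots\partial_{a_m,a_m}P .$$
An $m$-cycle has sign $(-1)^{m-1}$. Expanding the determinant and splitting each permutation into cycles, we therefore get
$$\det(\partial_{a_i,a_j})_{i,j=1}^k\,P=c_k\,\partial_{a_1,a_1}\cdots\partial_{a_k,a_k}P,\qquad c_k=\sum_{\sigma\in\mathfrak S_k}2^{\operatorname{cyc}(\sigma)-k}>0.\tag{2}$$
Here $\operatorname{cyc}(\sigma)$ is the number of cycles of $\sigma$, and $c_0=1$.

Let $\mathbf D$ be the matrix of operators $(\partial_{e_i,e_j})$ for the standard basis, and put
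$$\mu_{IJ}=c_{|I|}^{-1}\,\bigl([\mathbf D]_{IJ}P\bigr)(0).$$
Write a given $A\in\mathrm{Sym}_+$ as $QQ^T=\sum_i a_ia_i^T$, where $a_1,\dots,a_d$ are the columns of $Q$. Then $(\partial_{a_i,a_j})=Q^T\mathbf DQ$. Since $P(\sum t_ia_ia_i^T)$ is affine in each $t_i$, Taylor's formula and (2) give
$$P(A)=\sum_{H\subset\{1,\dots,d\}}\Bigl(\prod_{i\in H}\partial_{a_i,a_i}P\Bigr)(0)=\sum_Hc_{|H|}^{-1}\bigl([Q^T\mathbf DQ]_{HH}P\bigr)(0).$$
By the Cauchy–Binet formula this equals
$$\sum_{|H|=|I|=|J|}[Q]_{IH}[Q]_{JH}\,\mu_{IJ}=\sum_{I,J}[A]_{IJ}\,\mu_{IJ}.\qquad∎$$

For $A\in\mathrm{Sym}_+$, put $q_A(x)=\frac12\,x\cdot Ax$.

**Proposition 3.** *There are measures $\mu_{IJ}$ on $U$ such that*
$$F(f)=\sum_{I,J}[D^2f]_{IJ}\;\mu_{IJ}\qquad\text{for all }f\in\mathcal C^2.\tag{3}$$
*For every $\varepsilon>0$, each $\mu_{IJ}$ is a linear combination of measures $F(q_A)$ with $\|A\|<\varepsilon$.*

*Proof.* By (1) with $\psi(s)=ts^2/2$, the map $P(A)=F(q_A)$ satisfies the hypothesis of Lemma 2. Take the $\mu_{IJ}$ from that lemma. They have the second stated property. Put
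$$G(f)=F(f)-\sum_{I,J}[D^2f]_{IJ}\,\mu_{IJ},\qquad Z=\{f\in\mathcal C^2:\ G(f+q_A)=0\text{ for all }A\in\mathrm{Sym}_+\}.$$
Then $0\in Z$. We have $D^2(\psi\circ\ell)=(\psi''\circ\ell)\,aa^T$, and minors are affine along matrices of rank one. Hence $G$ also satisfies (1), for $f\in\mathcal C^2$.

We claim that for $f\in\mathcal C^2$ and every convex ridge function $r$,
$$f\in Z\iff f+r\in Z.\tag{4}$$
The forward implication follows from (1) for $G$, applied at $f+q_A$, because $q_A+\frac12\ell^2=q_{A+aa^T}$. Conversely, let $f+r\in Z$. Then $f+2r\in Z$ by the forward implication. Since the right side of (1) is linear in $\psi$,
$$G(f+q_A)=2G(f+q_A+r)-G(f+q_A+2r)=0.$$
This proves (4).

Every polynomial is a linear combination of powers of linear forms. Each term $c\ell^m$ is a difference of two convex ridge functions, namely $c\ell^m+C\ell^2$ and $C\ell^2$ for large $C$. So for a polynomial $f\in\mathcal C$ there are finitely many convex ridge functions $r_i$ and $\tilde r_i$ with
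$$f+\sum_i r_i=\sum_i\tilde r_i .$$
By (4) the right side lies in $Z$, and by (4) again so does $f$. In particular $G(f)=0$.

Finally, let $f\in\mathcal C^2$. Approximating $f+|x|^2/j$ closely enough in $C^2(\overline U)$ gives polynomials $f_j\in\mathcal C$ that converge to $f$ in $C^2(\overline U)$. Since $G(f_j)=0$, property (F2) gives $G(f)=0$. ∎

## 3. Proof of the theorem

The implication (a) ⇒ (c) is immediate, since evaluation at $(K,\phi)$ is a continuous linear functional when $K\subset B$.

### (c) ⇒ (b)

**Step 1: a chart.** The map $x\mapsto(x,1)/\sqrt{1+|x|^2}$ identifies $U$ with an open cap $V\subset S$. For $\varphi\in C_c(U)$, let $\hat\varphi\in C(S)$ be the $1$-homogeneous function given by $\hat\varphi(x,s)=s\varphi(x/s)$ for $s>0$, and by $0$ for $s\le0$. For $f\in\mathcal C$, put
$$K_f=\bigl\{z\in\mathbb R^n:\ |z|\le\sup|f|+2\operatorname{Lip}f,\quad z\cdot(x,1)\le f(x)\text{ for all }x\in U\bigr\}.$$
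If $p$ is a subgradient of $f$ at $x$, then $(p,\ f(x)-p\cdot x)\in K_f$. Hence $K_f$ is a convex body with $h_{K_f}(\cdot,1)=f$ on $U$. Define the measure $F(f)$ by
$$\langle F(f),\varphi\rangle=\Psi(K_f;\hat\varphi).$$

By translating $K$ we can add any affine function to $h_K(\cdot,1)$. So locality and translation invariance give
$$\Psi(K;\hat\varphi)=\langle F(f),\varphi\rangle\tag{5}$$
whenever $h_K(\cdot,1)-f$ agrees with an affine function on a neighbourhood of $\operatorname{supp}\varphi$. This implies (F1).

To check (F2), let $f_j\to f$. The bodies $K_{f_j}$ are uniformly bounded. By Blaschke's theorem, every subsequence has a further subsequence that converges to some body $K$, and then $h_K(\cdot,1)=f$ on $U$. Along this subsequence, continuity and (5) give
$$\langle F(f_j),\varphi\rangle\to\Psi(K;\hat\varphi)=\langle F(f),\varphi\rangle .$$
So (F2) holds, and Proposition 3 applies to $F$.

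**Step 2: the coefficients are smooth.** Let $A\in\mathrm{Sym}_+$ be so small that $K=K_{q_A}$ lies in $B$, and put $\mu=F(q_A)$. For $y\in\mathbb R^d$, define the shear $g_y$ by $g_y^{-T}(x,s)=(x+sy,s)$. Consider the bounded linear functionals
$$T_y(\phi)=(\pi(g_y)\Psi)(K;\phi),\qquad\phi\in C(S).$$
For $x+y\in U$ we have $h_{g_y^{-1}K}(x,1)=q_A(x+y)$, which differs from $q_A(x)$ by an affine function of $x$. Also, $\hat\varphi\circ g_y^{-T}$ is the $1$-homogeneous function attached to $\varphi(\cdot+y)$. So for $\varphi\in C_c^\infty(U)$ and small $y$, equation (5) gives
$$T_y(\hat\varphi)=\langle\mu,\varphi(\cdot+y)\rangle .$$

Let $\alpha$ be a multi-index. By (c), the derivative $\partial_y^\alpha T_y(\phi)|_{y=0}$ exists for every $\phi\in C(S)$. As a functional of $\phi$, it is the pointwise limit of a sequence of iterated difference quotients, each of which is bounded. By the Banach–Steinhaus theorem it is bounded too. Hence
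$$|\langle\mu,\partial^\alpha\varphi\rangle|\le C_\alpha\|\varphi\|_\infty\qquad\text{for all }\varphi\in C_c^\infty(U).$$
Thus all distributional derivatives of $\mu$ are finite measures. The same holds for $\chi\mu$ with $\chi\in C_c^\infty(U)$, so the Fourier transform of $\chi\mu$ decays faster than any power. Therefore $\mu$ has a smooth density.

By the last assertion of Proposition 3, it follows that $\mu_{IJ}=m_{IJ}\,dx$ with $m_{IJ}\in C^\infty(U)$.

**Step 3: the form.** Use coordinates $(z,x)\in\mathbb R^n\times U$ on $\mathbb R^n\times V$. Let $K$ be any smooth body, and put $f=h_K(\cdot,1)$. By (N1), the part of $\operatorname{nc}(K)$ over $V$ is a graph over $U$ on which $z_i=\partial_if(x)$ for $i\le d$.

Write $dz_I=\bigwedge_{i\in I}dz_i$ and $dx_{J^c}=\bigwedge_{j\notin J}dx_j$. On this graph, $dz_I\wedge dx_{J^c}$ integrates as $\epsilon_J[D^2f]_{IJ}\,dx$, with a sign $\epsilon_J$ that does not depend on $K$. Define
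$$\omega_V=\sqrt{1+|x|^2}\;\sum_{I,J}\epsilon_J\,m_{IJ}(x)\,dz_I\wedge dx_{J^c}.$$
This is a smooth translation invariant $(n-1)$-form on $\mathbb R^n\times V$.

Every $\phi\in C(S)$ with support in $V$ equals $\hat\varphi$ for $\varphi(x)=\phi(x,1)=\sqrt{1+|x|^2}\,\phi(v)$, where $v\in V$ corresponds to $x$. So (5) and (3) give
$$\Psi(K;\phi)=\int_U\phi(x,1)\sum_{I,J}m_{IJ}\,[D^2f]_{IJ}\,dx=\int_{\operatorname{nc}(K)}\phi(v)\,\omega_V .$$

The argument works in every orthonormal coordinate system. Cover $S$ by finitely many such caps $V_i$, choose a subordinate smooth partition of unity $\chi_i$, and put $\omega=\sum_i\chi_i(v)\,\omega_{V_i}$. Then $\Psi(K)=\Phi_\omega(K)$ for all smooth $K$. Smooth bodies are dense and both sides are continuous, so $\Psi=\Phi_\omega$.

### (b) ⇒ (a)

Let $K$ be smooth. The diffeomorphism
$$\gamma_g(z,v)=\Bigl(g^{-1}z,\ \frac{g^Tv}{|g^Tv|}\Bigr)$$
maps $\operatorname{nc}(K)$ onto $\operatorname{nc}(g^{-1}K)$. By (N1), it multiplies the orientation by the degree of $v\mapsto g^Tv/|g^Tv|$, which is $\operatorname{sgn}\det g$. It pulls the function $\phi\circ g^{-T}$ back to $\phi(v)/|g^Tv|$. Changing variables gives
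$$\pi(g)\Phi_\omega=\Phi_{\omega_g},\qquad\omega_g=\frac{\operatorname{sgn}\det g}{|g^Tv|}\,\gamma_g^*\omega ,$$
first on smooth bodies, and then on all bodies by continuity.

The form $\omega_g$ is translation invariant, and its coefficients are jointly smooth in $(g,v)$. Since $S$ is compact, $g\mapsto\omega_g$ is a smooth map into the space of smooth translation invariant forms with the supremum norm. By (N2), for every $R>0$ and every such form $\eta$,
$$\sup_{K\subset RB}|\Phi_\eta(K;\phi)|\le C_R\,\|\eta\|_\infty\|\phi\|_\infty .\tag{6}$$
So the linear map $\eta\mapsto\Phi_\eta$ is continuous, and $g\mapsto\pi(g)\Phi_\omega$ is smooth. This proves the theorem. ∎

**Remark.** Estimate (6) gives smoothness even in total variation, uniformly on bounded sets of bodies. This is the strongest of the three topologies in [4], while smoothness in any of them implies (c). Hence the theorem holds for all three.

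## References

1. S. Alesker and J. H. G. Fu, *Theory of valuations on manifolds, III. Multiplicative structure in the general case*, Trans. Amer. Math. Soc. 360 (2008), 1951–1981.
2. J. M. Ball, J. C. Currie and P. J. Olver, *Null Lagrangians, weak continuity, and variational problems of arbitrary order*, J. Funct. Anal. 41 (1981), 135–174.
3. D. Hug and R. Schneider, *Hölder continuity of normal cycles and of support measures of convex bodies*, arXiv:1310.1514 (2013).
4. J. Knoerr, *Translation invariant area measures on convex bodies*, arXiv:2605.30927 (2026).
5. J. Knoerr, *Integral representation of polynomial local functionals on convex functions*, arXiv:2604.24485 (2026).
6. J. Knoerr, *Polynomial local functionals on convex functions*, arXiv:2512.15402 (2025).
7. J. Knoerr, *Monge–Ampère operators and valuations*, Calc. Var. Partial Differential Equations 63 (2024), Paper No. 89.
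8. G. Moreno, *An introduction to completely exceptional 2nd order scalar PDEs*, arXiv:1703.03944 (2017).
9. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, second expanded edition, Cambridge University Press, 2014.
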